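\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{On the Capacity of Noisy Quantum Storage with Erasure-prone Entanglement Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum message is stored in a noisy memory with the help of $N_B$ maximally entangled pairs, and only $K_B$ of the decoder's halves survive. Sun and Jafar studied this problem for a memory with threshold erasures. We allow arbitrary memory noise. Let $\mu=\min\{1,(N_B-K_B)/K_B\}$. For every memory, a code that stores $r$ qubits using $e$ perfect ebits can be converted into one that stores $r-\mu\min(r,e)$ qubits using $e+\mu\min(r,e)$ erasure-prone ebits. We prove that this conversion attains the entire capacity region of every degradable and every antidegradable memory. The capacity is then given by a single-letter formula for degradable memories at all entanglement rates, and for antidegradable memories with unlimited entanglement. The quantum capacity conjectured by Sun and Jafar is a special case. For an arbitrary channel with unlimited entanglement, the conversion is optimal to within $\mu$ times the symmetric side channel capacity, and this term cannot be dropped. Finally, for arbitrary erasure patterns, we prove that a classical converse bound transfers to quantum storage whenever it tolerates quantum side information. The correspondence becomes an equality of capacities when half-erased entanglement and classical storage are free.
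\end{abstract}

\section{Introduction}
Entanglement assistance (EA) increases what a noisy memory can hold, and it simplifies the theory. With unlimited EA the capacity of every channel has a single-letter formula \cite{BSST}. With limited EA the tradeoff has a multi-letter characterization \cite{DHW}. Both results assume perfect entanglement. In a storage system, the decoder's halves of the entangled pairs must be kept as long as the message, so they can fail too.

Much less is known in that case. Lai and Brun \cite{LB} constructed codes that tolerate imperfect ebits. Zhuang, Zhu and Shor \cite{ZZS} studied classical communication with noisy entanglement. Pereg, Deppe and Boche \cite{PDB} gave multi-letter rate regions for a single EA resource that is either present or absent. The closest work is that of Sun and Jafar \cite{SJ}, who extended the erasure model of \cite{GHW}. In their problem any $K$ of $N$ storage systems and any $K_B$ of $N_B$ EA systems must suffice for recovery. They found the capacity outside one regime and conjectured its value there. They also asked whether converse bounds can be translated between classical and quantum storage.

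Their codes and bounds are specific to threshold erasures. We keep their EA model and let the memory be an arbitrary channel, or an arbitrary finite family of channels. The main finding is that the cost of EA erasures obeys one law for all degradable and antidegradable memories. With
\begin{equation}
M=\min(N_B-K_B,K_B),\qquad \mu=M/K_B, \label{eq:mu}
\end{equation}
the capacity region is the image of the perfect-EA region under
\begin{equation}
(r,e)\longmapsto\big(r-\mu\min(r,e),\ e+\mu\min(r,e)\big). \label{eq:map}
\end{equation}
Here $r$ is the message size and $e$ is the total amount of entanglement. The memories covered include dephasing, amplitude damping, erasure, and sufficiently noisy depolarizing channels.

The map \eqref{eq:map} preserves $r+e$, and this suggests the converse. Given a code for erasure-prone EA, we regard the message and the encoder's halves of the pairs as a single input to a new channel. Coding afresh for that channel gives a perfect-EA code with the same value of $r+e$. A convexity argument of the type used for the unlimited-EA bound in \cite{SJ} shows that the new code has a high rate. The reduction does not require a formula for the perfect-EA region.

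We do not determine the capacity of every channel. Outside the classes in Theorem~\ref{thm:region} we give upper and lower bounds, and we show that the law \eqref{eq:map} can fail. The failure comes from superactivation \cite{SY} and is controlled by the capacity with symmetric side channels \cite{SSW}. For erasure memories we identify the corresponding assisted capacity with that of a classical problem, which addresses the translation question of \cite{SJ}.

\subsection{Notation}
Systems are finite dimensional, logarithms are in base $2$, and sizes are in qubits. We write $[N]=\{1,\dots,N\}$, $B_{\cJ}=(B_j:j\in\cJ)$ and $x^+=\max(x,0)$. The symbol $H$ denotes von Neumann entropy. A channel $\cN$ from $X$ to $Y$ has environment $E$ and complementary channel $\cN^c$. Its coherent information and mutual information are
\[
I_c(\rho,\cN)=H(\cN(\rho))-H(\cN^c(\rho)),\qquad I(\rho,\cN)=H(\rho)+I_c(\rho,\cN).
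\]

\section{Problem Statement}
\subsection{Preliminaries}
A \emph{memory} is a finite family $\{\cN_s\}$ of channels with a common input $X$. The index $s$ is fixed over all uses and is known only to the decoder. A single channel is a family with one member.

The memory is \emph{degradable} if, for every $s$, $\cN_s^c=\mathcal D\circ\cN_s$ for some channel $\mathcal D$. It is \emph{antidegradable} if, for every $s$, $\cN_s=\mathcal D\circ\cN_{s'}^c$ for some $s'$ and some channel $\mathcal D$.

A \emph{storage graph} \cite{SJ2} has nodes $Q_1,\dots,Q_N$ of sizes $\lambda_1,\dots,\lambda_N$ and a collection of decoding sets $s\subset[N]$. The channel $\cN_s$ erases the nodes outside $s$. This memory is antidegradable if each decoding set is disjoint from some other one. The $K$-out-of-$N$ memory with $2K\le N$ is an example.

For a single channel, define
\begin{equation}
D(\rho)=\tfrac12\sup\,\big[I(R;Y|W)-I(R;E|W)\big],\qquad Q_{ss}=\sup_\rho D(\rho). \label{eq:D}
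\end{equation}
The first supremum is over all states of $RWX$ with marginal $\rho$ on $X$. The number $Q_{ss}$ is the quantum capacity with symmetric side channels \cite{SSW}. We use only the formula \eqref{eq:D}.

\subsection{Problem Formulation}
Fix $1\le K_B\le N_B$. A code for $\kappa$ uses of the memory has a message $Q_0$ of size $L$, maximally entangled with a reference $R$. It has $N_B$ independent maximally entangled pairs $A_jB_j$, with each half of size $\beta$. Write $A=A_{[N_B]}$ and $B=B_{[N_B]}$. The encoder is a channel from $Q_0A$ to $X^\kappa$. For each $s$ and each $\cK_B\subset[N_B]$ of size $K_B$, a decoder maps $Y^\kappa B_{\cK_B}$ to $\widehat Q_0$. The code has error $\delta$ if $R\widehat Q_0$ always has fidelity at least $1-\delta$ with the maximally entangled state.

A pair $(\lambda_0,\lambda_B)\in\mathbb R_{\ge0}^2$ is \emph{achievable} if there are codes with $\kappa\to\infty$, $\delta\to0$, $\liminf L/\kappa\ge\lambda_0$ and $\limsup\beta/\kappa\le\lambda_B$. The capacity region $\cC$ is the closed set of achievable pairs. The capacity $C(\lambda_B)$ is the largest achievable $\lambda_0$, and $C(\infty)=\sup_{\lambda_B}C(\lambda_B)$. The \emph{perfect-EA region} $\cP$ is the capacity region for $N_B=K_B=1$. We denote its points by $(r,e)$.

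\section{Results}
\subsection{Capacity Characterizations}
With $M$ and $\mu$ as in \eqref{eq:mu}, define
\[
\cR=\big\{(\lambda_0,\lambda_B)\in\mathbb R^2_{\ge0}:\ \lambda_0\le r-\mu\min(r,e),\ \ N_B\lambda_B\ge e+\mu\min(r,e)\ \text{ for some }(r,e)\in\cP\big\}.
\]

\begin{theorem}\label{thm:region}
For every memory, $\cR\subset\cC$. Equality holds for all $N_B,K_B$ if the memory is degradable, antidegradable, or a single channel with $Q_{ss}=0$.
\end{theorem}

\begin{theorem}\label{thm:formula}
\begin{enumerate}
\item For an antidegradable memory,
\begin{equation}
C(\infty)=\tfrac{1-\mu}{2}\,\max_\rho\min_s I(\rho,\cN_s). \label{eq:anti}
\end{equation}
\item For a degradable memory, with $c(\rho)=\min_s I_c(\rho,\cN_s)$,
\begin{equation}
C(\lambda_B)=\max_\rho\ \min\Big\{\tfrac{1-\mu}{2}H(\rho)+\tfrac{1+\mu}{2}c(\rho),\ \ c(\rho)+(2K_B-N_B)^+\lambda_B\Big\}. \label{eq:deg}
\end{equation}
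\item For an arbitrary channel $\cN$,
\begin{equation}
\max_\rho\Big[\tfrac{1-\mu}{2}I(\rho,\cN)+\mu\, I_c(\rho,\cN)^+\Big]\ \le\ C(\infty)\ \le\ \sup_\rho\Big[\tfrac{1-\mu}{2}I(\rho,\cN)+\mu\, D(\rho)\Big]. \label{eq:gen}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fail}
For a single channel, $C(\lambda_B)>0$ for every $\lambda_B>0$ in each of the following cases.
\begin{enumerate}
\item $Q_{ss}>0$ and $(N_B,K_B)=(2,1)$.
\item The private capacity is positive, and $N_B,K_B$ are arbitrary.
\end{enumerate}
Consequently, a channel with zero unassisted quantum capacity satisfies $\cC=\cR$ for all $N_B,K_B$ if and only if $Q_{ss}=0$.
\end{theorem}

\begin{corollary}\label{cor:SJ}
For the $K$-out-of-$N$ memory with unit node sizes, $K<N/2$ and $K_B>N_B/2$, every achievable pair satisfies
\begin{equation}
\lambda_0\le K(2K_B-N_B)\,\frac{N-2K+N_B\lambda_B}{2K_B(N-2K)+KN_B}. \label{eq:SJ}
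\end{equation}
Hence the inner bound of \cite[Theorem 1]{SJ} is the quantum capacity region in the case left open there.
\end{corollary}

Several consequences are worth recording.
\begin{enumerate}
\item Let $Q_E=\frac12\max_\rho I(\rho,\cN)$ be the capacity with unlimited perfect EA \cite{BSST}. By \eqref{eq:gen}, every channel satisfies
\[
(1-\mu)Q_E\le C(\infty)\le(1-\mu)Q_E+\mu Q_{ss}.
\]
The relative loss is at most $\mu$, however much entanglement the channel needs per stored qubit.

\item The two cases of $\min(r,e)$ correspond to two schemes. The first protects the entanglement and loses $\mu e$. The second uses each EA system unprotected on its own part of the memory, treats a lost EA system as an erased part of the message, and loses $\mu r$. The second scheme is a channel-independent form of the alignment construction in \cite{SJ}. It is the better one for very noisy memories, where $e$ is much larger than $r$.

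\item If each decoding set of a storage graph is disjoint from another, then \eqref{eq:anti} gives $C(\infty)=(1-\mu)\min_s\sum_{n\in s}\lambda_n$. No symmetry is needed.

\item The condition $Q_{ss}=0$ is weaker than antidegradability. It holds for the qutrit channel of \cite{ZW}, whose complement is completely less noisy than the channel.

\item EA is useless in \cite{SJ} when $K_B\le N_B/2$. The same holds for the memories in Theorem~\ref{thm:region}, but not in general. There are channels with zero quantum capacity and positive private capacity \cite{HHHO,SY}. By Theorem~\ref{thm:fail}, EA gives them positive capacity even if only one of the $N_B$ systems survives.
\end{enumerate}

\subsection{Translating Converse Bounds from Classical to Quantum Storage}
Fix an arbitrary storage graph. Let $C_Q^+$ be its capacity when the code may use unlimited EA with $(N_B,K_B)=(2,1)$, and may also write an unlimited classical string that every decoder can read. It is at least the unassisted quantum capacity.

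In the corresponding classical problem, a uniform message $Y_0$ of $\kappa\lambda_0$ bits is encoded into classical shares $Y_n$ of $\kappa\lambda_n$ bits and a public quantum system $W$ of any size. Every decoding set $s$ must satisfy
\begin{equation}
H(Y_0|Y_sW)=o(\kappa),\qquad I(Y_0;Y_{s^c}W)=o(\kappa). \label{eq:cl}
\end{equation}
Let $C^+$ be the supremum of such $\lambda_0$. With trivial $W$, these are the recovery and security constraints of \cite{SJ2}, up to $o(\kappa)$.

\begin{theorem}\label{thm:dict}
For every storage graph, $C_Q^+=C^+$.
\end{theorem}

Thus a classical converse is valid for the assisted quantum problem exactly when it remains valid with quantum side information. In that case it is also valid for the unassisted problem. Every converse obtained by summing Shannon inequalities qualifies, because the function $\cJ\mapsto H(Y_\cJ|W)$ is monotone and submodular. Non-Shannon inequalities need not survive quantum conditioning \cite{Sun}. In the other direction, every classical code, linear or not, gives an assisted quantum code of the same rate.

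The proof realizes operationally a map between entropy functions due to Mat\'u\v{s} \cite{Matus}. A related link between side channels and private communication, for a single channel, is due to Brand\~ao and Oppenheim \cite{BO}.

\section{Examples}
\subsection{$(N_B,K_B)=(3,2)$: The Converse for an Antidegradable Channel}
Here $\mu=1/2$. Assume exact recovery and write $Y$ for the whole memory output. The environment can reproduce $Y$, and the decoder works without $B_i$. No-cloning therefore gives $I(R;YB_i)=0$ for each $i$.

Since $R,B_1,B_2,B_3$ are independent, the average of $I(RB_\cJ;Y)$ over sets of a given size is convex in that size. Using a bar for the average over indices,
\[
2L=\overline{I(RB_iB_j;Y)}-\overline{I(B_iB_j;Y)}\le\tfrac12\overline{I(RB_i;Y)}+\tfrac12I(RB;Y)-\tfrac12\overline{I(B_i;Y)}=\tfrac12I(RB;Y).
\]
So the encoder followed by the memory is a channel with input size $L+3\beta$ and mutual information at least $4L$. With perfect EA it carries $2L$ qubits using $3\beta-L$ ebits. The map $(r,e)\mapsto(r/2,\,e+r/2)$ takes this point back to $(L,3\beta)$.

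For the $1$-out-of-$3$ memory, the perfect-EA points $(1/2,1/2)$ and $(1,2)$ give $(\lambda_0,\lambda_B)=(1/4,1/4)$ and $(1/2,5/6)$. These are the two extreme points constructed in \cite{SJ}.

\subsection{Three Qubit Memories}
Let $h$ be the binary entropy. In each case below, concavity and symmetry restrict the optimal input.
\begin{enumerate}
\item Dephasing with phase-flip probability $p$ is degradable, so
\[
C(\lambda_B)=\min\big\{1-\tfrac{1+\mu}{2}h(p),\ 1-h(p)+(2K_B-N_B)^+\lambda_B\big\}.
\]
\item Depolarizing noise with total Pauli error probability $p\ge1/4$ is antidegradable, so
\[
C(\infty)=(1-\mu)\big[1-\tfrac12\big(h(p)+p\log3\big)\big].
\]
\item Amplitude damping with decay probability $p$ is degradable for $p\le1/2$ and antidegradable otherwise. With $c_t=h((1-p)t)-h(pt)$,
\[
C(\infty)=\max_{0\le t\le1}\big[\tfrac{1-\mu}{2}\big(h(t)+c_t\big)+\mu\, c_t^+\big].
\]
\end{enumerate}

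\section{Proof of Theorems \ref{thm:region} and \ref{thm:formula}}
Consider a code with error $\delta$, and put $\eta=4\delta L+2$. The quantum Fano inequality gives $H(R\widehat Q_0)\le 2\delta L+1$. The Araki--Lieb inequality and data processing then give
\begin{equation}
I(R;Y^\kappa B_{\cK_B})\ge2L-\eta \label{eq:fano}
\end{equation}
for all $s$ and $\cK_B$. The left side is at most $2\kappa\log\dim X$, because $R$ is independent of $B$. Hence $L=O(\kappa)$ and $\eta=o(\kappa)$ as $\delta\to0$ and $\kappa\to\infty$.

\subsection{A Random Outer Code}
The following lemma is a form of the father protocol \cite{DHW} that allows erasures of the pairs.

\begin{lemma}\label{lem:outer}
Fix an encoding operation that maps a system $G$, together with the encoder's halves of EA pairs of size $\beta$, to $X^\kappa$. Let $\cL_{s,\cK_B}$ be the resulting channel from $G$ to $Y^\kappa B_{\cK_B}$. For a state $\rho$ of $G$, put $a=H(\rho)$ and $c=\min_{s,\cK_B}I_c(\rho,\cL_{s,\cK_B})$. If $\ell,\beta'\ge0$ satisfy
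\begin{equation}
\ell+N_B\beta'\le a,\qquad \ell\le c+(2K_B-N_B)\beta', \label{eq:outer}
\end{equation}
then $(\ell/\kappa,(\beta+\beta')/\kappa)\in\cC$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. Otherwise, since $\cC$ is closed, we may lower $\ell$ and assume that both inequalities are strict.

We first reduce to a maximally mixed input. By continuity, assume that $\rho$ has rational eigenvalues. For suitable $n$, let $\pi$ be the uniform state on the type class of $\rho$, taken in the eigenbasis of $\rho^{\otimes n}$. All its marginals equal $\rho$, and its relative entropy from $\rho^{\otimes n}$ is $na-H(\pi)=O(\log n)$. For each of the channels $\cL$, monotonicity of relative entropy and subadditivity give
\[
H(\cL^{\otimes n}(\pi))\ge nH(\cL(\rho))-O(\log n),\qquad H((\cL^c)^{\otimes n}(\pi))\le nH(\cL^c(\rho)).
\]
Replacing $G$ by the support of $\pi$ thus loses only $o(1)$ per copy in $a$ and $c$. From now on $\rho$ is maximally mixed.

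We use the decoupling theorem \cite[Theorem 3.1]{DBWR}. Let $\omega_{G'F}$ be a state, and let $\mathcal T$ be a completely positive map from $G'$ to $T$ whose normalized Choi operator $\tau$ has trace at most one. For $\gamma>0$ and a Haar random unitary $U$ on $G'$,
\begin{equation}
\mathbb E\,\big\|\mathcal T(U\omega U^\dagger)-\tau_T\otimes\omega_F\big\|_1\le2^{-\frac12[H^\gamma_{\min}(G'|F)_\omega+H^\gamma_{\min}(G'|T)_\tau]}+12\gamma. \label{eq:dec}
\end{equation}
Take $m$ copies of $\cL_{s,\cK_B}$. Let $G'$ be maximally entangled with their input and let $F$ be their environment. Let $R$ have size $\lfloor m\ell\rfloor$, and let $B'_1,\dots,B'_{N_B}$ each have size $\lfloor m\beta'\rfloor$. By \eqref{eq:outer} there is an isometry $V$ from $RB'$ into $G'$. Set
\[
\mathcal T(\cdot)=\frac{\dim G'}{\dim RB'}\operatorname{Tr}_{B'_{\cK_B}}(V^\dagger\cdot V),\qquad T=RB'_{\cK_B^c}.
\]
Then $\tau_T$ is maximally mixed, and $H_{\min}(G'|T)_\tau=m[(2K_B-N_B)\beta'-\ell]+O(1)$. The asymptotic equipartition property \cite{TCR} gives $H_{\min}^\gamma(G'|F)_\omega\ge mc-o(m)$. So the first term in \eqref{eq:dec} tends to zero. There are finitely many pairs $(s,\cK_B)$ and $\gamma$ is arbitrary. Hence a single $U$ makes the distance arbitrarily small for all pairs.

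Now let the encoder apply the isometry $(V^\dagger U)^{\mathsf T}$ to the message and to its halves of new pairs $A'_jB'_j$. Each $B_j'$ belongs to the $j$th EA system. The resulting state of $RB'_{\cK_B^c}F$ is exactly $\mathcal T(U\omega U^\dagger)$. So $R$ is almost decoupled from everything that the decoder lacks, and Uhlmann's theorem provides the decoder.
\end{proof}

\subsection{Achievability}
Let $(r,e)\in\cP$. Take a perfect-EA code with message size $\kappa r$ and entanglement size $\kappa e$, up to $o(\kappa)$ terms that we suppress. When $2K_B\ge N_B$, we have
\begin{equation}
(2K_B-N_B)(1+\mu)=N_B(1-\mu). \label{eq:id}
\end{equation}

\subsubsection{The case $e\le r$}
Apply Lemma~\ref{lem:outer} with $\beta=0$. Let $G$ be the whole input $Q_0A$ of the given encoder, in the maximally mixed state. Then $a=\kappa(r+e)$, and \eqref{eq:fano} gives
\[
c=\min_sI(RB;Y^\kappa)-a\ge\kappa(r-e).
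\]
If $2K_B\ge N_B$, take $\ell=\kappa(r-\mu e)$ and $N_B\beta'=\kappa(1+\mu)e$. These satisfy \eqref{eq:outer} by \eqref{eq:id}. If $2K_B<N_B$, then $\mu=1$, and we take $\ell=\kappa(r-e)$ and $\beta'=0$. In both cases the rate $r-\mu e$ is achieved with $N_B\lambda_B\le e+\mu e$.

\subsubsection{The case $r<e$}
If $\mu=1$ there is nothing to prove. Otherwise run $N_B$ copies of the code on $N_B\kappa$ uses of the memory. The $j$th copy draws all its entanglement from the $j$th EA system, so $\beta=\kappa e$.

Let $G$ consist of the $N_B$ messages, in the maximally mixed state, so that $a=N_B\kappa r$. In every erasure pattern, $K_B$ of the copies satisfy \eqref{eq:fano}. Hence $c\ge2K_B\kappa r-a=(2K_B-N_B)\kappa r$. By \eqref{eq:id}, the choices $\ell=N_B\kappa(1-\mu)r$ and $\beta'=\mu\kappa r$ satisfy \eqref{eq:outer}. The rate $r-\mu r$ is achieved with $N_B\lambda_B=e+\mu r$.

This proves $\cR\subset\cC$.

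\subsubsection{Single-letter points}
Apply Lemma~\ref{lem:outer} to the memory itself, with $N_B=K_B=1$. For every $\rho$, with $c(\rho)=\min_sI_c(\rho,\cN_s)$, we get
\begin{equation}
r,e\ge0,\quad r+e\le H(\rho),\quad r\le c(\rho)+e\quad\Longrightarrow\quad(r,e)\in\cP. \label{eq:father}
\end{equation}
Take $r=\frac12(H(\rho)+c(\rho))$ and $e=\frac12(H(\rho)-c(\rho))$. Then $\min(r,e)=r-c(\rho)^+$. This gives the lower bounds in \eqref{eq:anti} and \eqref{eq:gen}.

For a degradable memory, $0\le c(\rho)\le H(\rho)$. Let $\lambda_0$ be at most both terms in \eqref{eq:deg}. If $\lambda_0\le c(\rho)$, take $(r,e)=(\lambda_0,0)$. Otherwise $\mu<1$, and we take
\[
e=\frac{\lambda_0-c(\rho)}{1-\mu},\qquad r=c(\rho)+e.
\]
The first term in \eqref{eq:deg} gives $r+e\le H(\rho)$, so $(r,e)\in\cP$ by \eqref{eq:father}. The second term and \eqref{eq:id} give $(1+\mu)e\le N_B\lambda_B$. Also $r-\mu e=\lambda_0$. Thus every pair allowed by \eqref{eq:deg} lies in $\cR$.

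\subsection{Converse}
Fix a code, and let $\cJ$ be a uniformly random subset of $[N_B]$ of size $M$. A subscript $s$ indicates the member of the memory under which a quantity is evaluated.

\begin{lemma}\label{lem:conv}
For every $s$, with $u_s=\mathbb E\,I(R;Y^\kappa|B_\cJ)_s$,
\begin{align}
2L-\eta&\le(1-\mu)\,I(RB;Y^\kappa)_s+\mu\,u_s, \label{eq:c1}\\
2L-\eta&\le u_s+2(2K_B-N_B)^+\beta, \label{eq:c2}\\
\mathbb E\,I(R;E^\kappa|B_\cJ)_s&\le\eta. \label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Let $f(k)$ and $g(k)$ be the averages of $I(RB_{\mathcal I};Y^\kappa)$ and $I(B_{\mathcal I};Y^\kappa)$ over sets $\mathcal I$ of size $k$. The systems $R,B_1,\dots,B_{N_B}$ are independent. Therefore $f(k)-g(k)$ is the average of $I(R;Y^\kappa B_{\mathcal I})$. It equals $u_s$ at $k=M$, and by \eqref{eq:fano} it is at least $2L-\eta$ at $k=K_B$.

Independence also shows that $f(k+1)-f(k)$ is the average of $I(B_j;Y^\kappa RB_{\mathcal I})$ with $j\notin\mathcal I$. This is nondecreasing in $k$, so $f$ is convex. The function $g$ is nonnegative and nondecreasing. Since $K_B=\mu M+(1-\mu)N_B$ and $M\le K_B$,
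\[
f(K_B)-g(K_B)\le(1-\mu)f(N_B)+\mu\big(f(M)-g(M)\big).
\]
This is \eqref{eq:c1}.

Adding a system of size $\beta$ raises a mutual information by at most $2\beta$. Since $K_B-M=(2K_B-N_B)^+$, this gives \eqref{eq:c2}.

Finally, $\cJ$ is disjoint from some set $\cK_B$ of size $K_B$. Weak monotonicity gives $I(R;Y^\kappa B_{\cK_B})+I(R;E^\kappa B_\cJ)\le2L$. Together with \eqref{eq:fano}, this proves \eqref{eq:c3}.
\end{proof}

\subsubsection{Single-letter bounds}
Let $\bar\rho$ be the average of the $\kappa$ marginals of the memory input. It does not depend on $s$. Subadditivity and concavity of the channel mutual information \cite{BSST} give
\begin{equation}
I(RB;Y^\kappa)_s\le\kappa\,I(\bar\rho,\cN_s). \label{eq:s1}
\end{equation}
Put $W_t=B_\cJ Y_1\cdots Y_{t-1}E_{t+1}\cdots E_\kappa$. Replacing one $E_t$ by $Y_t$ at a time gives
\[
I(R;Y^\kappa|B_\cJ)-I(R;E^\kappa|B_\cJ)=\sum_{t=1}^\kappa\big[I(R;Y_t|W_t)-I(R;E_t|W_t)\big].
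\]
Choose $t$ uniformly and include it in the conditioning system. The sum is then at most $2\kappa D_s(\bar\rho)$, where $D_s$ is \eqref{eq:D} for $\cN_s$. By \eqref{eq:c3},
\begin{equation}
u_s\le2\kappa D_s(\bar\rho)+\eta. \label{eq:s2}
\end{equation}
Inequalities \eqref{eq:c1}, \eqref{eq:s1} and \eqref{eq:s2} prove the upper bound in \eqref{eq:gen}.

\subsubsection{Degradable memories}
Let $S$ purify a state of $RWX$. For a degradable channel, data processing gives $I(W;Y)\ge I(W;E)$ and $I(S;Y|RW)\ge I(S;E|RW)$. Hence
\[
I(R;Y|W)-I(R;E|W)\le I(RWS;Y)-I(RWS;E)=2I_c(\rho,\cN_s).
\]
So $D_s(\bar\rho)\le I_c(\bar\rho,\cN_s)$. Substitute this and \eqref{eq:s1}, \eqref{eq:s2} into \eqref{eq:c1} and \eqref{eq:c2}, at an index $s$ that minimizes $I_c(\bar\rho,\cN_s)$. We obtain the upper bound in \eqref{eq:deg}. Every pair allowed by that bound lies in $\cR$, so $\cC=\cR$.

\subsubsection{Antidegradable memories and channels with $Q_{ss}=0$}
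In both cases $u_s\le\eta$ for every $s$. For an antidegradable memory this follows from \eqref{eq:c3} at the index $s'$ and data processing. When $Q_{ss}=0$ it follows from \eqref{eq:s2}. Put $J=\min_sI(RB;Y^\kappa)_s$. Then \eqref{eq:c1} gives
\begin{equation}
2L-2\eta\le(1-\mu)J. \label{eq:J}
\end{equation}
Together with \eqref{eq:s1}, this proves the upper bound in \eqref{eq:anti}.

We now extract a perfect-EA code. Apply Lemma~\ref{lem:outer} with one perfect EA system, taking the given encoder as the encoding operation and $G=Q_0A$ in the maximally mixed state. The reference of $G$ is $RB$, so $a=L+N_B\beta$ and $c=J-a$. The choices $\ell=J/2$ and $\beta'=a-J/2$ satisfy \eqref{eq:outer}. Therefore
\[
\tfrac1\kappa\big(J/2,\ L+N_B\beta-J/2\big)\in\cP.
\]
Pass to a subsequence along which $L/\kappa$, $\beta/\kappa$ and $J/\kappa$ converge. It suffices to treat the limiting pair $(\lambda_0,\lambda_B)$. We obtain $(r',e')\in\cP$ with
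\[
r'+e'=\lambda_0+N_B\lambda_B,\qquad\lambda_0\le(1-\mu)r'.
\]
If $\mu=1$, then $\lambda_0=0$ and the pair is in $\cR$. Otherwise let $r=\lambda_0/(1-\mu)\le r'$ and $e=\lambda_0+N_B\lambda_B-r\ge e'$. Then $(r,e)\in\cP$, $r-\mu r=\lambda_0$ and $e+\mu r=N_B\lambda_B$. Since $\min(r,e)\le r$, the pair is in $\cR$. This completes the proofs of Theorems~\ref{thm:region} and~\ref{thm:formula}.

\subsection{Proof of Corollary \ref{cor:SJ}}
We combine \eqref{eq:J} with the perfect-EA Singleton bound of \cite{GHW}, in the form derived here. Write $Z=RB$ and $a=H(Z)=L+N_B\beta$. Let $v(k)$ and $w(k)$ be the averages of $H(Q_\cK)$ and $H(Q_\cK|Z)$ over sets $\cK$ of size $k$. Strong subadditivity makes $w$ concave, and $w(0)=0$. Hence $w(K)\ge\frac{K}{N-K}w(N-K)$.

For disjoint sets $\cK,\cK'$ of size $K$, weak monotonicity gives
\[
H(ZQ_{\cK^c})+H(ZQ_{\cK'^c})\ge H(Q_\cK)+H(Q_{\cK'}).
\]
Averaging yields $w(N-K)\ge v(K)-a$. Since $v(K)\le\kappa K$,
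\[
J\le v(K)-w(K)\le\frac{(N-2K)v(K)+Ka}{N-K}\le\frac{K[\kappa(N-2K)+a]}{N-K}.
\]
The memory is antidegradable, so \eqref{eq:J} applies, with $1-\mu=(2K_B-N_B)/K_B$. In the limit,
\[
2K_B(N-K)\lambda_0\le K(2K_B-N_B)(N-2K+\lambda_0+N_B\lambda_B).
\]
This rearranges to \eqref{eq:SJ}. The bound holds in particular under the exact recovery required in \cite{SJ}. It is the only face of their inner bound for which they had no converse. \qed

\section{Proof of Theorems \ref{thm:fail} and \ref{thm:dict}}
Both proofs use a device from \cite{SSW}. Given a state of $RWX$, purify it with $S$. The encoder can prepare this pure state by applying an isometry to a system $G$ that purifies $R$. After the channel acts, $RYEWS$ is pure. Hence
\begin{equation}
-H(R|YW)-H(R|YS)=I(R;YW)-I(R;EW)=I(R;Y|W)-I(R;E|W). \label{eq:swap}
\end{equation}
Suppose $(N_B,K_B)=(2,1)$ and a classical string can be stored. Prepare two copies of the state. In the first, teleport $W$ through EA system $1$ and $S$ through EA system $2$. In the second, exchange the roles. Whichever system survives, the decoder obtains $W$ from one copy and $S$ from the other. The coherent information of the two copies together is then at least \eqref{eq:swap}. We call this the \emph{exchange scheme}.

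\subsection{Proof of Theorem \ref{thm:fail}}
In case 1, choose a state for which \eqref{eq:swap} is positive. The channel is not constant, so it has positive classical capacity. Finitely many additional uses can therefore carry the teleportation outcomes with arbitrarily small error. By continuity of conditional entropy, the exchange scheme still has positive coherent information for both erasure patterns. Lemma~\ref{lem:outer} with $\beta'=0$ gives a positive rate at some finite $\lambda_B$. Using the code on only a fraction of the memory gives a positive rate at every $\lambda_B>0$.

In case 2 we follow the idea of \cite{SY}. Take a private code for a uniform message $R$ of $L$ bits, with $H(R|Y^\kappa)=o(L)$ and $H(R|E^\kappa)=L-o(L)$. Let $S$ purify the joint state of $R$ and the channel input. Then $-H(R|Y^\kappa S)=H(R|E^\kappa)$.

Run $N_B$ copies and teleport the $j$th system $S$ through EA system $j$. Store the teleportation outcomes as in case 1. Up to an arbitrarily small loss, every erasure pattern has coherent information at least
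\[
K_BH(R|E^\kappa)-(N_B-K_B)H(R|Y^\kappa).
\]
This is positive for large $L$, and we finish as in case 1.

For the last assertion, the achievability proof shows that $(r-e)^+$ is achievable without EA whenever $(r,e)\in\cP$. So if the unassisted capacity is zero and $\mu=1$, then $\cR$ contains no positive rate. Case 1 gives $\cC\ne\cR$ when $Q_{ss}>0$. Theorem~\ref{thm:region} gives equality when $Q_{ss}=0$. \qed

\subsection{Proof of Theorem \ref{thm:dict}}
\subsubsection{From quantum to classical}
Take a quantum code with classical string $T$, and put $W_0=B_1T$. Each of $Q_sB_1T$ and $Q_sB_2T$ allows decoding, and $T$ can be copied. The Fano bound and weak monotonicity therefore give
\begin{equation}
I(R;Q_sW_0)\ge2L-\eta,\qquad I(R;Q_{s^c}W_0)\le\eta. \label{eq:qc}
\end{equation}
Here $L=O(\kappa)$, because $2L-2\eta\le I(R;Q_s|W_0)\le2\kappa\sum_n\lambda_n$.

Apply independent, uniformly random generalized Pauli operators to $R,Q_1,\dots,Q_N$. Call their labels $Y_0,Y_1,\dots,Y_N$. Each label has twice the size of its system. Let $W$ consist of all the resulting quantum systems together with $W_0$.

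An unknown Pauli operator makes its system maximally mixed and independent of the rest. Let $Z$ be any collection of the systems $R,Q_1,\dots,Q_N$, with labels $Y_Z$. Then $I(Y_Z;W)=\log\dim Z-H(Z|W_0)$, and so
\[
H(Y_Z|W)=\log\dim Z+H(Z|W_0).
\]
It follows that $H(Y_0|Y_\cJ W)=2L-I(R;Q_\cJ W_0)$ for every $\cJ\subset[N]$. By \eqref{eq:qc}, this is a classical code satisfying \eqref{eq:cl}, with the message and all shares doubled in size. Hence $C^+\ge C_Q^+$.

\subsubsection{From classical to quantum}
Take a classical code with a message of $2\kappa\lambda_0$ bits and shares of $2\kappa\lambda_n$ bits. Encode $Y_n$ as a Bell basis state of $Q_nQ_n'$, where each half has size $\kappa\lambda_n$. Let $R$ hold $Y_0$, and put $W'=WQ'_{[N]}$.

The pair $Q_nQ_n'$ reveals $Y_n$, while $Q_n'$ alone is maximally mixed and independent of everything outside $Q_n$. Hence $I(R;Q_\cJ W')=I(Y_0;Y_\cJ W)$ for every $\cJ$.

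Apply the exchange scheme with $W'$ in the role of $W$. By \eqref{eq:swap} and \eqref{eq:cl}, its coherent information is at least $2\kappa\lambda_0-o(\kappa)$ for every decoding set and either surviving EA system. It uses the memory $2\kappa$ times. Lemma~\ref{lem:outer} applies unchanged when the classical string is part of the decoder's input. With $\beta'=0$ it gives the rate $\lambda_0-o(1)$. Hence $C_Q^+\ge C^+$. \qed

\section{Conclusion}
For degradable and antidegradable memories, storage with erasure-prone EA reduces exactly to storage with perfect EA through the map \eqref{eq:map}. For general channels the same map is always achievable, and superactivation can improve on it. The following questions remain open.
\begin{enumerate}
\item What is the capacity when the two sides of \eqref{eq:gen} differ, as may happen for weak depolarizing noise?
\item For antidegradable memories with limited EA, our answer is only as explicit as $\cP$. When does $\cP$ have a single-letter description?
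\item Our second scheme uses large EA systems that are erased as a whole, as in \cite{SJ}. Is the same rate achievable when individual ebits are erased independently?
\item Theorem~\ref{thm:dict} is an equality for the assisted capacity $C_Q^+$. Can $C_Q^+$ exceed the unassisted capacity of a storage graph whose decoding sets intersect pairwise?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin, and A. V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{DHW} I. Devetak, A. W. Harrow, and A. Winter, ``A resource framework for quantum Shannon theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{LB} C.-Y. Lai and T. A. Brun, ``Entanglement-assisted quantum error-correcting codes with imperfect ebits,'' \emph{Phys. Rev. A}, vol. 86, 2012.
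\bibitem{ZZS} Q. Zhuang, E. Y. Zhu, and P. W. Shor, ``Additive classical capacity of quantum channels assisted by noisy entanglement,'' \emph{Phys. Rev. Lett.}, vol. 118, 2017.
\bibitem{PDB} U. Pereg, C. Deppe, and H. Boche, ``Communication with unreliable entanglement assistance,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{SJ} H. Sun and S. A. Jafar, ``On the capacity of erasure-prone quantum storage with erasure-prone entanglement assistance,'' arXiv preprint, Oct. 2025.
\bibitem{GHW} M. Grassl, F. Huber, and A. Winter, ``Entropic proofs of Singleton bounds for quantum error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{SY} G. Smith and J. Yard, ``Quantum communication with zero-capacity channels,'' \emph{Science}, vol. 321, 2008.
\bibitem{SSW} G. Smith, J. A. Smolin, and A. Winter, ``The quantum capacity with symmetric side channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
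\bibitem{SJ2} H. Sun and S. A. Jafar, ``On the capacity of distributed quantum storage,'' arXiv:2510.10568.
\bibitem{ZW} C. Zhu and X. Wang, ``Quantum incapacity from observable shadows,'' arXiv:2607.24693.
\bibitem{HHHO} K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, ``Secure key from bound entanglement,'' \emph{Phys. Rev. Lett.}, vol. 94, 2005.
\bibitem{Sun} H. Sun, ``Which classical entropy inequalities hold for quantum states? A five-party counterexample and the pure Gaussian cone,'' arXiv:2612.03820.
\bibitem{Matus} F. Mat\'u\v{s}, ``Polymatroids and polyquantoids,'' arXiv:1210.7931.
\bibitem{BO} F. G. S. L. Brand\~ao and J. Oppenheim, ``Public quantum communication and superactivation,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{DBWR} F. Dupuis, M. Berta, J. Wullschleger, and R. Renner, ``One-shot decoupling,'' \emph{Commun. Math. Phys.}, vol. 328, 2014.
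\bibitem{TCR} M. Tomamichel, R. Colbeck, and R. Renner, ``A fully quantum asymptotic equipartition property,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\end{thebibliography}
\end{document}
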